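\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{A short proof of S\'ark\"ozy's conjecture\\ on quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Kalmynin's theorem that the quadratic residues modulo a prime are not a non-trivial sumset. The proof also gives the extension to all proper subgroups of order other than $4$, due to Rudnev and Tyrrell. Like Cochrane, Yip and Yoo, we pass through two differential identities. We then finish with Vieta's formula and a comparison of lowest-order terms. This removes their elimination step, the explicit form of the second identity and the exceptional prime. Kalmynin's theorems on difference sets and on the sizes of the summands are proved as well.
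\end{abstract}

\section{Introduction and main results}

Additive and multiplicative structure are expected to exclude each other, and subgroups of $\mathbb F_p^*$ are a natural test case. S\'ark\"ozy \cite{Sar} conjectured that for large $p$ the set $\mathcal R_p$ of quadratic residues is not of the form $A+B$ with $|A|,|B|>1$. Lev and Sonn \cite{LS} studied the companion equation $A-A=\mathcal R_p\cup\{0\}$. Kalmynin \cite{Kal} settled both problems, starting from a polynomial constructed by Hanson and Petridis \cite{HP}. We prove his three theorems, our main aim being a simpler proof of the last one.

Throughout, $p$ is a prime and $\mu_d$ is the subgroup of $\mathbb F_p^*$ of order $d$, where $1<d<p-1$. In particular, $p\geq 2d+1$.

\begin{theorem}[Lev--Sonn conjecture]\label{T1}
The equality $A-A=\mu_d\cup\{0\}$ is possible only for $d=2$ and $d=6$.
\end{theorem}

Here we follow the argument of \cite{Kal} and shorten its case analysis by using one congruence three times. Another streamlined proof is given by Cochrane, Yip and Yoo \cite{CYY}, and we claim no advantage over it. For $\mathcal R_p$ with $p$ large, the statement also follows from Cochrane's bound $O(p^{2/5})$ for cliques in Paley graphs \cite{Coc}.

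\begin{theorem}[$\alpha=\beta$ theorem]\label{T2}
In any decomposition $\mu_d=A+B$ with $|A|,|B|>1$, both summands have $\sqrt d$ elements.
\end{theorem}

The equality $|A||B|=d$ is due to Hanson and Petridis. Our proof of Theorem \ref{T2} is the one in \cite{CYY}, and it is the first step towards the main result.

\begin{theorem}[S\'ark\"ozy's conjecture]\label{T3}
If $\mu_d=A+B$ with $|A|,|B|>1$, then $d=4$. Consequently, there is no prime $p$ for which $\mathcal R_p$ has such a decomposition.
\end{theorem}

Shkredov \cite{Shk} treated subgroups with $1\ll_\varepsilon d\leq p^{2/3-\varepsilon}$. The statement on $\mathcal R_p$ is Kalmynin's, and the general case is due to Rudnev and Tyrrell \cite{RT}. In \cite{Kal} and \cite{RT}, a long calculation yields an explicit quadratic congruence for the index of the first non-zero power sum of $A$, which is then excluded by Diophantine case analysis. The simplest proof known to us is in \cite[Section 3]{CYY}. It turns Kalmynin's local relations into differential identities of orders two and three, with explicit coefficients. From these and their derivatives it obtains, by elimination, an identity of order four. This leaves the case $|A|=3$, $p=19$ to be excluded separately.

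We keep the first two identities, but only need to know that the second holds with \emph{some} constant. Our new step is Lemma \ref{gap}, which replaces the elimination. One of its ingredients comes from \cite{Kal} and \cite{RT}: the first index not divisible by the least one would be a second root of a quadratic. We observe that, in a suitable variable, the product of the two roots does not depend on the unknown constant and is too large. The lowest-order terms of the identities then give a contradiction at once.

Section 2 recalls the Hanson--Petridis construction, with proofs. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. The last two of these sections do not use Section 3.

\section{Hanson--Petridis polynomials}

The facts in this section go back to \cite{HP} and \cite{Kal}. Let $A,B\subset\mathbb F_p$ have sizes $\alpha,\beta>1$ and satisfy $A+B\subseteq\mu_d\cup\{0\}$. Then $\alpha\leq d+1$, so $N=d+\alpha-1$ is less than $p$, and $\binom Nj\neq0$ in $\mathbb F_p$ for $0\leq j\leq N$. Put
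\[
f(x)=\prod_{a\in A}(x+a)=\sum_{j\geq0}f_jx^{\alpha-j},\qquad
g(x)=\prod_{b\in B}(x-b)=\sum_{j\geq0}g_jx^{\beta-j}.
\]

\begin{definition}[Hanson--Petridis polynomial]
Write $1/f(x)=\sum_{a\in A}c_a/(x+a)$ and set
\[
S_j(x)=\sum_{a\in A}c_a(x+a)^j\quad(j\in\mathbb Z),\qquad H=S_N-S_{\alpha-1}.
\]
\end{definition}

Expanding $1/f(x-s)=\sum_a c_a/(x+a-s)$ in powers of $1/s$ and in powers of $s$, we get
\begin{gather}
S_0=\dots=S_{\alpha-2}=0,\qquad S_{\alpha-1}=(-1)^{\alpha-1},\label{pos}\\
S_{-1}=\frac1f,\qquad S_{-2}=\frac{f'}{f^2},\qquad
S_{-3}=\frac{f'^2}{f^3}-\frac{f''}{2f^2}.\label{neg}
\end{gather}

\begin{lemma}\label{top}
The polynomial $H$ has degree $d$ and leading coefficient $C=(-1)^{\alpha-1}\binom Nd$. If $1\leq k<d$ and $f_j=0$ for $0<j<k$, then the coefficient of $x^{d-k}$ in $H/C$ is
\[
(-1)^{k-1}\frac{d(d-1)\cdots(d-k+1)}{\alpha(\alpha+1)\cdots(\alpha+k-1)}\,f_k.
\]
\end{lemma}

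\begin{proof}
The coefficient of $x^{N-j}$ in $S_N$ is $\binom NjS_j(0)$. Both claims follow on reading off the numbers $S_j(0)$ from
\[
\sum_{j\geq0}(-1)^jS_j(0)x^{-j-1}=\frac1{f(x)}=x^{-\alpha}-f_kx^{-\alpha-k}+\cdots.\qedhere
\]
\end{proof}

\begin{lemma}[Factorization]\label{fact}
\textup{(i)} If $A+B=\mu_d$, then $d=\alpha\beta$, $H=Cg^\alpha$, and for every $b\in B$
\begin{equation}\label{taylor}
H(b+t)=t^\alpha\sum_{j=0}^{d-1}\binom N{\alpha+j}S_{-1-j}(b)\,t^j.
\end{equation}
\textup{(ii)} If $B=-A$ and $d\leq\alpha(\alpha-1)$, then $d=\alpha(\alpha-1)$ and $H=Cf^{\alpha-1}$.
\end{lemma}

\begin{proof}
Let $b\in B$. The coefficient of $t^j$ in $S_N(b+t)$ is $\binom NjS_{N-j}(b)$. In case (i) we have $(a+b)^d=1$ for all $a\in A$, so $S_{N-j}(b)=S_{\alpha-1-j}(b)$ for all $j$. Together with \eqref{pos}, this gives \eqref{taylor}. Hence $g^\alpha$ divides $H$, while $\deg H=|A+B|\leq\alpha\beta$. This proves (i).

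In case (ii) we still have $(a+b)^{d+1}=a+b$, so $S_{N-j}(b)=S_{\alpha-1-j}(b)$ for $j\leq\alpha-2$. Hence $f^{\alpha-1}=g^{\alpha-1}$ divides $H$, and we compare degrees again.
\end{proof}

\begin{lemma}\label{sums}
Suppose that $A+B=\mu_d$, or that $B=-A$ and $A+B=\mu_d\cup\{0\}$. If $1\leq k<d$ and $f_j=g_j=0$ for $0<j<k$, then
\[
\alpha g_k=(-1)^{k-1}\beta f_k.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{fact}, exactly $d$ pairs $(a,b)$ have a non-zero sum. Therefore $\sum_{a,b}(a+b)^k=\sum_{z\in\mu_d}z^k=0$. By Newton's identities, the power sums of $A$ and $B$ of orders $1,\dots,k-1$ vanish, while $\sum_b b^k=-kg_k$ and $\sum_a(-a)^k=-kf_k$. It remains to expand $(a+b)^k$.
\end{proof}

\section{The Lev--Sonn conjecture}

Call $A$ \emph{critical} if $A-A\subseteq\mu_d\cup\{0\}$, $d=\alpha(\alpha-1)$ and $\alpha\geq4$. Translate such a set so that $f_1=0$, and let $k$ be the least positive index with $f_k\neq0$. Since $f\neq x^\alpha$, we have $2\leq k\leq\alpha<d$. Comparing the coefficients of $x^{d-k}$ in $H=Cf^{\alpha-1}$ by Lemma \ref{top} and cancelling $d/\alpha=\alpha-1$, we obtain
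\begin{equation}\label{cong}
\prod_{j=1}^{k-1}(j-d)\equiv\prod_{j=1}^{k-1}(j+\alpha)\pmod p.
\end{equation}
Up to sign, the two sides differ by $\alpha^2$ if $k=2$, and by $\alpha^2(\alpha+1)(\alpha-3)$ if $k=3$. Thus $k\geq4$. Undoing the translation and reversing $f$, we see that every critical set satisfies
\begin{equation}\label{approx}
\prod_{a\in A}(1+at)=(1+st)^\alpha+O(t^4)\quad\text{for some }s\in\mathbb F_p.
\end{equation}
The inversion and the differential operator in the next lemma are Kalmynin's.

\begin{lemma}\label{fourth}
If $A$ is critical, then the polynomial
\[
D=\alpha(\alpha+1)ff''''-4\alpha(\alpha-2)f'f'''+3(\alpha-1)(\alpha-2)f''^2
\]
is zero.
\end{lemma}

\begin{proof}
Let $b$ be a root of $f$. The set $\{0\}\cup\{1/(a+b):a\in A,\ a\neq-b\}$ is critical, because its non-zero differences are products and quotients of differences of $A$. Applying \eqref{approx} to it gives
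\[
f(b+t)=f'(b)\,t\,(1+st)^\alpha+O(t^5).
\]
So at $b$ the ratios of $f'',f''',f''''$ to $f'$ are
\[
2\alpha s,\qquad 3\alpha(\alpha-1)s^2,\qquad 4\alpha(\alpha-1)(\alpha-2)s^3.
\]
Hence $D(b)=0$ and $D'(b)=(\alpha-3)\bigl(2(\alpha-2)f''f'''-3\alpha f'f''''\bigr)(b)=0$. Thus $f^2$ divides $D$, whose degree is less than $2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{fact} gives $d=\alpha(\alpha-1)$, so $A$ is critical unless $d\in\{2,6\}$. Suppose it is critical, and choose the translate and $k$ as above. Lemma \ref{sums}, with $g=f$, shows that $k$ is odd. The coefficient of $x^{2\alpha-k-4}$ in $D$ is
\[
\alpha(k+1)k(k-1)\bigl((\alpha-2)(\alpha-3)-(\alpha+1)(\alpha-k)\bigr)f_k,
\]
and it vanishes by Lemma \ref{fourth}. Both products in the large bracket lie in $[0,d]$, so they are equal as integers. This means that $(\alpha+1)(6-k)=12$. As $k\geq4$ is odd, we get $k=5$, $\alpha=11$ and $d=110$. Now \eqref{cong} says that $p$ divides
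\[
109\cdot108\cdot107\cdot106-12\cdot13\cdot14\cdot15=2^4\cdot3^2\cdot11^2\cdot47\cdot163,
\]
which contradicts $p>220$.
\end{proof}

\section{The $\alpha=\beta$ theorem}

In this section and the next, $A+B=\mu_d$. Then $d=\alpha\beta$, and $fg$ has $\alpha+\beta$ distinct roots because $0\notin A+B$. Interchanging $A$ and $B$ replaces $(f(x),g(x))$ by $(\pm g(-x),\pm f(-x))$. This symmetry transfers relations at the roots of $g$ to the roots of $f$.

Translate $A$ and $B$ in opposite directions so that $f_1=0$, and let $k$ be the least positive index with $(f_k,g_k)\neq(0,0)$. Then $k\leq\alpha<d$. By Lemma \ref{sums}, both $f_k$ and $g_k$ are non-zero, so $k\geq2$.

Substitute $H=Cg^\alpha$ and \eqref{neg} into \eqref{taylor}, and divide each side by its lowest term. With all functions evaluated at $b\in B$, the result is
\begin{multline}\label{local}
\Bigl(1+\frac{g''}{2g'}\,t+\frac{g'''}{6g'}\,t^2\Bigr)^\alpha
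=1+\frac{d-1}{\alpha+1}\,\frac{f'}f\,t\\
+\frac{(d-1)(d-2)}{(\alpha+1)(\alpha+2)}\Bigl(\frac{f'^2}{f^2}-\frac{f''}{2f}\Bigr)t^2+O(t^3).
\end{multline}
The coefficients of $t$ and $t^2$ are Relations X and Y of \cite{Kal}.

\begin{proof}[Proof of Theorem \ref{T2}]
We claim that
\begin{equation}\label{general}
\beta(\beta+1)f''g-2(d-1)f'g'+\alpha(\alpha+1)fg''=0.
\end{equation}
The left-hand side vanishes at the roots of $g$, by the coefficient of $t$ in \eqref{local}. By symmetry it vanishes at the roots of $f$. Its degree is less than $\alpha+\beta$, so the claim follows.

The coefficient of $x^{\alpha+\beta-k-2}$ in \eqref{general}, divided by $k$, is
\[
\beta f_k\bigl((k+1)(\beta+1)-2(\alpha+1)\bigr)
+\alpha g_k\bigl((k+1)(\alpha+1)-2(\beta+1)\bigr).
\]
By Lemma \ref{sums}, $p$ therefore divides $(k-1)(\alpha+\beta+2)$ if $k$ is odd, and $(k+3)(\beta-\alpha)$ if $k$ is even. All four factors have absolute value at most $d+2<p$, and $k>1$. Hence $k$ is even and $\alpha=\beta$.
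\end{proof}

\section{Subgroups of order other than 4 are irreducible}

Now $d=\alpha^2$, and \eqref{general} reads
\begin{equation}\label{second}
\alpha(f''g+fg'')=2(\alpha-1)f'g'.
\end{equation}
The next identity appears in \cite{CYY} with explicit coefficients. We do not need them.

\begin{lemma}\label{exists}
If $\alpha\geq4$, then for some $\theta\in\mathbb F_p$
\begin{equation}\label{third}
fg'''-f'''g=\theta\,(f'g''-f''g').
\end{equation}
\end{lemma}

\begin{proof}
Work at a point $b\in B$ and put $w=f'g''-f''g'$. The derivative of \eqref{second} gives
\[
\alpha fg'''=(\alpha-2)(2f'g''-w).
\]
Multiply the coefficient of $t^2$ in \eqref{local} by $2fg'$, and remove the squares using $\alpha fg''=2(\alpha-1)f'g'$. This gives
\[
\frac\alpha3fg'''+\frac{(\alpha-1)^2}2f'g''
=\frac{\alpha^2-2}{\alpha+2}\bigl(f'g''+(\alpha-1)w\bigr).
\]
When we substitute the first equation into the second, the total coefficient of $f'g''$ is
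\[
\frac{2(\alpha-2)}3+\frac{(\alpha-1)^2}2-\frac{\alpha^2-2}{\alpha+2}
=\frac{(\alpha-2)(3\alpha^2+4\alpha-1)}{6(\alpha+2)}.
\]
This is non-zero in $\mathbb F_p$. Indeed, $0<3\alpha^2+4\alpha-1<4\alpha^2+2\leq2p$, and $3\alpha^2+4\alpha-1\neq p$ because $p\equiv1\pmod\alpha$.

Solving for $f'g''$ and then for $fg'''$, we get $fg'''=\theta w$, where $\theta\in\mathbb F_p$ depends only on $\alpha$. So \eqref{third} holds at the roots of $g$, and by symmetry at those of $f$. Both sides have degree less than $2\alpha$, so they are equal.
\end{proof}

We now show that, whatever $\theta$ is, the two identities forbid a gap after the leading terms.

\begin{lemma}[Gap lemma]\label{gap}
Let $\alpha\geq3$ and $p>\alpha^2$. Let $f,g\in\mathbb F_p[x]$ be monic of degree $\alpha$, with $fg$ squarefree. If \eqref{second} and \eqref{third} hold, then $x^{\alpha-1}$ or $x^{\alpha-2}$ occurs in $f$ or in $g$.
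\end{lemma}

\begin{proof}
Write $f=\sum u_lx^l$ and $g=\sum v_lx^l$, and let $E=\{l:(u_l,v_l)\neq(0,0)\}$. Since $f$ and $g$ are coprime, $0\in E$. Let $\alpha-k$ be the second largest element of $E$, and suppose that $k\geq3$.

Call $l\in E\setminus\{\alpha\}$ \emph{isolated} if $\alpha+l\neq i+j$ for all $i,j\in E\setminus\{\alpha\}$. For such $l$, the coefficients of $x^{\alpha+l-2}$ in \eqref{second} and of $x^{\alpha+l-3}$ in \eqref{third} give
\[
\alpha(\alpha-l)(\alpha-l-1)(u_l+v_l)=0,\qquad(\alpha-l)\,q(l)\,(u_l-v_l)=0,
\]
where
\[
q(l)=l^2+(\alpha-3-\theta\alpha)l+(\alpha-1)(\alpha-2).
\]
Hence $u_l=-v_l\neq0$ and $q(l)=0$. By Vieta's formula, two distinct isolated exponents $l,l'$ would satisfy $ll'\equiv(\alpha-1)(\alpha-2)\pmod p$. This is impossible, since
\[
0\leq ll'\leq(\alpha-3)^2<(\alpha-1)(\alpha-2)<p.
\]

The exponent $\alpha-k$ is isolated. If $E$ had elements not congruent to $\alpha$ modulo $k$, the largest of them, $l'$, would be isolated too. Indeed, $\alpha+l'=i+j$ with $i,j\in E\setminus\{\alpha\}$ would force $i,j>l'$, and hence $l'=i+j-\alpha\equiv\alpha\pmod k$. So all elements of $E$ are congruent modulo $k$. As $0\in E$, they are all multiples of $k$.

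The least positive element $m$ of $E$ therefore satisfies $m\geq3$, and $u_0v_0\neq0$ because $f$ and $g$ are squarefree. The right-hand sides of \eqref{second} and \eqref{third} are divisible by $x^{2m-3}$. Thus the coefficients of $x^{m-2}$ in \eqref{second} and of $x^{m-3}$ in \eqref{third} give
\[
u_0v_m+u_mv_0=0,\qquad u_0v_m-u_mv_0=0.
\]
So $u_m=v_m=0$, contradicting $m\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The index $k$ from Section 4 is even and at most $\alpha$. Lemmas \ref{exists} and \ref{gap} rule out $k\geq4$, so $k=2$. By Lemma \ref{sums}, $g_2=-f_2\neq0$. By Lemma \ref{top}, the coefficient of $x^{d-2}$ in $g^\alpha=H/C$ is
\[
\alpha g_2=-\frac{d(d-1)}{\alpha(\alpha+1)}f_2=\alpha(\alpha-1)g_2.
\]
Hence $\alpha=2$ and $d=4$.

For $p\geq5$ we have $\mathcal R_p=\mu_{(p-1)/2}$, and $d=4$ would mean $p=9$. For $p\leq3$ the set $\mathcal R_p$ has a single element, so it has no non-trivial decomposition either.
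\end{proof}

\section{Conclusion}

The exception in Theorem \ref{T3} does occur: as noted in \cite{RT}, $\mu_4=\{0,-1-i\}+\{1,i\}$, where $i^2=-1$.

Once $|A||B|=d$ is known, the proof needs the equality $A+B=\mu_d$, rather than an inclusion, only in Lemma \ref{sums}. That use cannot be avoided. For $p=19$ and $A=B=\{8,12,18\}$ we have $A+B\subset\mu_9$, which accounts for the factor $3\alpha^2+4\alpha-1$ in the proof of Lemma \ref{exists}. In this example $k=3$, so it is the parity of $k$ that keeps it out of our argument. We end with a question that the argument does not answer.

\begin{problem}
Describe the pairs $A,B\subset\mathbb F_p$ with $2<|A|<|B|$, $|A||B|=d$ and $A+B\subseteq\mu_d$.
\end{problem}

\end{document}
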